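# Regular centralizers in the wonderful compactification and in flag varieties: a sharp theorem in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bălibanu proved over $\mathbb C$ that the closure of the centralizer of a regular Lie algebra element in the wonderful compactification is isomorphic to the closure of a general orbit of that centralizer in the flag variety. We extend this to the larger class of centralizers of regular group elements, in every characteristic. We determine exactly which orbits have this property and show that regularity is necessary. We also identify the closures with Lusztig varieties of Coxeter elements, extend the theorem to all partial flag varieties, and describe the homogeneous coordinate rings.

## 1. Introduction

Let $G$ be a simply connected semisimple group of rank $l\ge1$ over an algebraically closed field $k$. Let $Z$ be its scheme-theoretic centre, $X$ the wonderful compactification of $G_{\rm ad}=G/Z$, and $\mathcal B=G/B$ the variety of Borel subgroups.

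### Previous results

Let $k=\mathbb C$ and let $\xi\in\operatorname{Lie}G$ be regular. Bălibanu [B1, Theorems 4.1 and 5.2] proved that the closure in $X$ of the centralizer $G_{\rm ad}^\xi$ is isomorphic to the closure of a general $G_{\rm ad}^\xi$-orbit in $\mathcal B$. For nilpotent $\xi$ this is the Peterson variety. There, "general" is a sufficient condition formulated in an auxiliary representation. The proof compares homogeneous coordinate rings for a regular dominant weight, using a theorem of Ginzburg [G] on the affine Grassmannian.

The strongest related results known to us are the following.

* Over $\mathbb C$, Bălibanu [B2] identified these closures, in families, with standard Hessenberg varieties. She also realized the non-regular standard Hessenberg varieties inside $X$, proving a conjecture of Crooks and Röser [CR].
* Over $\mathbb C$, she showed in [B3] that the closures of centralizers of regular *group* elements form a family with smooth log-symplectic total space.
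* The case of a maximal torus is classical. Dabrowski [D] treats generic torus orbits in every $G/P$ and every characteristic. Regular semisimple Lusztig varieties of Coxeter elements are known to be permutahedral toric varieties; see [KSS, Proposition 2.9].
* For regular semisimple Lusztig varieties, Brosnan, Hong and Lee [BHL] proved cohomology vanishing and surjectivity of restriction for regular dominant weights. They proved vanishing for all dominant weights in characteristic zero or large characteristic. Ghosh and Saha [GS] obtain similar results for certain regular Hessenberg varieties.

### Results

From now on the characteristic is arbitrary. For $x\in G$ put
$$H_x=Z_G(x)/Z\subset G_{\rm ad},$$
$$\Omega_x=\{b\in\mathcal B: b\text{ is opposite to every Borel subgroup containing }x\}.$$
Centralizers, closures and images are scheme-theoretic. We write $\overline{H_x}$ for the closure in $X$. One always has $\dim H_x\ge l$, and $x$ is *regular* if equality holds.

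For a dominant weight $\lambda$, let $V_\lambda$ be the Weyl module, with highest weight vector $v_\lambda$. For $b=gB$ put $v_\lambda(b)=gv_\lambda$, which is defined up to a scalar. Let $\mathcal L_\lambda$ and $\mathcal M_\lambda$ be the pullbacks of $\mathcal O(1)$ under the natural morphisms
$$\mathcal B\to\mathbb P(V_\lambda),\qquad r_\lambda:X\to\mathbb P(\operatorname{End}V_\lambda).$$
Thus $H^0(\mathcal B,\mathcal L_\lambda)=V_\lambda^*$.

**Theorem A.** *For any $x\in G$ and $b\in\mathcal B$, the following are equivalent.*

(a) *$b\in\Omega_x$.*

(b) *The orbit map $h\mapsto hb$ extends to an isomorphism $\phi:\overline{H_x}\to\overline{H_xb}$ with $\phi^*\mathcal L_\lambda\cong\mathcal M_\lambda$ for all dominant $\lambda$.*

(c) *The element $x$ is regular and the orbit map extends to a finite morphism $\overline{H_x}\to\mathcal B$.*

*If $x$ is regular, then $\Omega_x$ is open and dense. Otherwise $\Omega_x$ is empty, and for general $b$ the orbit map does not extend to any morphism on $\overline{H_x}$.*

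Number the simple reflections in any order and put $c=s_1\cdots s_l$. The Lusztig scheme of $y\in G$ is
$$\Lambda_c(y)=\{gB: g^{-1}yg\in\overline{BcB}\}.$$
Let $\sigma(y)$ be the element of the Steinberg section $\Sigma\subset BcB$ with the same invariants as $y$. In §2.3 we define a closed subscheme $Y(y,x)\subset X$ by the equation "$ym=mx$".

**Theorem B.** *The map $g\mapsto gB$ extends to isomorphisms $Y(y,\sigma(y))\cong\Lambda_c(y)$ for all $y\in G$, regular or not. These form an isomorphism of families over $G$. For regular $x$,*
$$\overline{H_x}=Y(x,x)\cong\Lambda_c(x),$$
*and this scheme is a local complete intersection.*

**Theorem C.** *Let $x$ be regular. There is a dense open set $\Omega_x^\circ\subset\Omega_x$, containing every $b$ for which $(b,xb)$ has relative position $c$, such that the following hold for all $b\in\Omega_x^\circ$ and all dominant $\lambda$.*

1. *The pullback $V_\lambda^*\to H^0(\overline{H_x},\mathcal M_\lambda)$ is surjective. The dimension of its target is the number of distinct weights of $V_\lambda$, and $H^j(\overline{H_x},\mathcal M_\lambda)=0$ for $j>0$.*
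2. *Evaluation on $v_\lambda(b)$ maps the closure of the image of $H_x$ in $\mathbb P(\operatorname{End}V_\lambda)$ isomorphically onto the closure of $H_x[v_\lambda(b)]$ in the partial flag variety $G/P_\lambda\subset\mathbb P(V_\lambda)$. Both have homogeneous coordinate ring*
$$R_\lambda=\bigoplus_{n\ge0}H^0(\overline{H_x},\mathcal M_{n\lambda}).$$
3. *If $\lambda$ is regular, then $R_\lambda$ is Cohen–Macaulay.*

### What is new

Over $\mathbb C$ every $G_{\rm ad}^\xi$ is some $H_x$, but not conversely (§7). So Theorems A and C contain the main theorem of [B1] and extend it even over $\mathbb C$. They also:

* remove the restriction on the characteristic, including at bad primes;
* replace genericity by a necessary and sufficient condition, and show that regularity cannot be dropped;
* allow singular weights, and hence all partial flag varieties;
* show that the coordinate rings compared in [B1] are the full section rings and are Cohen–Macaulay.

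Theorem B is a multiplicative, characteristic-free counterpart of the Hessenberg theorems of [B2]. The proofs use neither [B1] nor [G]. The main idea is to vary $y$ in $Y(y,x)$. This restores the symmetry under $G$ and reduces the embedding statement to a short computation along the closed orbit of $X$.

## 2. Preliminaries

Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with Weyl group $W$. The simple roots $\alpha_i$ and fundamental weights $\omega_i$ are indexed by $S=\{1,\dots,l\}$, and $\rho=\sum\omega_i$. For $I\subset S$ we have opposite parabolic subgroups $P_I=L_IU_I$ and $P_I^-=L_IU_I^-$. The derived group $G_I$ of $L_I$ is simply connected. Put $P^i=P_{S\setminus\{i\}}$.

### 2.1. Regular elements

Let $\chi:G\to T/W\cong\mathbb A^l$ be the adjoint quotient. We use these results of Steinberg [St1, St2].

* An element is regular if and only if it lies in finitely many Borel subgroups. The map $\chi$ is smooth at regular elements.
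* The closure of a conjugacy class contains the semisimple parts of its elements. Centralizers of semisimple elements are smooth and connected.
* The set $\Sigma=U_{\alpha_1}\dot s_1\cdots U_{\alpha_l}\dot s_l\subset BcB$ consists of regular elements and meets every regular class. The map $\chi|_\Sigma$ is an isomorphism.

Thus $\sigma=(\chi|_\Sigma)^{-1}\circ\chi$. The next lemma is well known.

**Lemma 2.1.** *Let $x$ be regular. The map from the fixed scheme $\mathcal B^x$ to $T$ given by $gB\mapsto g^{-1}xg\bmod U$ is an isomorphism onto the fibre of $T\to T/W$ over $\chi(x)$. The same holds with $B^-$ in place of $B$.*

*Proof.* Consider
$$\{(y,gB):y\text{ regular},\ g^{-1}yg\in B\}\longrightarrow G^{\rm reg}\times_{T/W}T.$$
This map is proper and quasi-finite, and its source is smooth and irreducible. The target is smooth over $T$, so it is smooth and its regular semisimple part is dense. Over the regular semisimple locus of $G$, the map is a morphism of $W$-torsors, hence an isomorphism. A finite birational morphism onto a normal variety is an isomorphism. Now take fibres over $x$. ∎

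### 2.2. The wonderful compactification

The following facts hold in every characteristic; see [Str], [DS] and [BK, §6.1].

**(X1)** Embed $T_{\rm ad}$ in $\mathbb A^l$ by $a_i=\alpha_i(t)^{-1}$. The inclusion $T_{\rm ad}\to X$ extends to $z:\mathbb A^l\to X$, and
$$U^-\times\mathbb A^l\times U\to X,\qquad (u^-,a,u)\mapsto u^-z(a)u$$
is an open immersion. The boundary divisors $D_i$ are given on this chart by $a_i=0$. The point $r_\lambda(z(a))$ is represented by the operator acting by $\prod a_i^{n_i}$ in weight $\lambda-\sum n_i\alpha_i$.

**(X2)** Let $z_I=z(a)$, where $a_i=1$ for $i\in I$ and $a_i=0$ otherwise. These points represent the $G\times G$-orbits. The stabilizer of $z_I$ consists of the pairs in $P_I\times P_I^-$ whose images in $L_I$ agree modulo the centre of $L_I$. For $m=gz_Ih^{-1}$ put
$$P(m)=gP_Ig^{-1},\qquad Q(m)=hP_I^-h^{-1}.$$

**(X3)** The orbit closure of $z_I$ fibres over $G/P_I\times G/P_I^-$. The fibre $\overline{G_Iz_I}$ is the wonderful compactification for $G_I$, and $\mathcal M_\rho$ restricts to the corresponding bundle for $G_I$. In particular, the closed orbit is $G/B\times G/B^-$.

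**(X4)** The assignment $\lambda\mapsto\mathcal M_\lambda$ extends additively to all weights, and $\mathcal O(D_i)\cong\mathcal M_{\alpha_i}$.

Inversion extends to an involution of $X$. Indeed, $g\mapsto\dot w_0^{-1}g^{-1}\dot w_0$ extends to the chart (X1), where it permutes the $a_i$, and equivariance does the rest. This involution interchanges $P(m)$ and $Q(m)$.

Put $X_b=\{m\in X:r_\rho(m)v_\rho(b)\ne0\}$. On the open set of pairs $(m,b)$ with $m\in X_b$, the formula
$$m\cdot b=[r_\rho(m)v_\rho(b)]\in\mathcal B\subset\mathbb P(V_\rho)$$
defines a morphism extending the action of $G_{\rm ad}$. It satisfies $(gmh^{-1})\cdot hb=g(m\cdot b)$.

**Lemma 2.2.** *We have $m\in X_b$ if and only if $b$ is opposite to some Borel subgroup of $Q(m)$. In that case $m\cdot b\subset P(m)$, and $r_\lambda(m)v_\lambda(b)$ is a nonzero multiple of $v_\lambda(m\cdot b)$ for every dominant $\lambda$. Explicitly,*
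$$z_I\cdot(u\gamma B)=\gamma B\qquad(u\in U_I^-,\ \gamma\in L_I).\tag{1}$$

*Proof.* We may take $m=z_I$. As an operator on $V_\lambda$, it is the projection onto the weights in $\lambda-\sum_{i\in I}\mathbb N\alpha_i$. It commutes with $L_I$, and $z_Iu=z_I$ for $u\in U_I^-$.

Write $b=u\gamma wB$ with $w\in W$. Then $z_Iv_\lambda(b)=\gamma z_I\dot wv_\lambda$. For $\lambda=\rho$ this is nonzero exactly when $w\in W_I$, that is, when $b\in P_I^-B/B$. This is the stated opposition condition. When it holds we may take $w=1$, and then $z_Iv_\lambda(b)=\gamma v_\lambda$ for every $\lambda$. ∎

Consequently the map $X_b\to\mathcal B$, $m\mapsto m\cdot b$, pulls $\mathcal L_\lambda$ back to $\mathcal M_\lambda$. It pulls $\eta\in V_\lambda^*$ back to the matrix coefficient $\eta(r_\lambda(m)v_\lambda(b))$.

### 2.3. Transporters

For $x,y\in G$, define the closed subscheme $Y(y,x)\subset X$ by
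$$ymx^{-1}=m,\qquad y\,r_{\omega_i}(m)=r_{\omega_i}(m)\,x\quad(i\in S).\tag{2}$$
The latter equations are linear equations in $\operatorname{End}V_{\omega_i}$, imposed on any representative of $r_{\omega_i}(m)$. The definition makes sense in families. It is modelled on transporters in the Vinberg monoid; compare [B3]. Put $Y_x=Y(x,x)$.

The representation $\bigoplus V_{\omega_i}$ is faithful: its kernel acts trivially on $\mathcal B$, hence lies in $T$, and is killed by all $\omega_i$. Therefore $Y_x\cap G_{\rm ad}=H_x$ as schemes.

On closed points we have
$$gz_Ih^{-1}\in Y(y,x)\iff
\begin{cases}g^{-1}yg\in P_I,\quad h^{-1}xh\in P_I^-,\\ \text{and these have the same image in }L_I.\end{cases}\tag{3}$$
Indeed, by (X2) the first equation of (2) says that the two memberships hold and that the images differ by a central element $\zeta$ of $L_I$. The other equations then say that $\omega_i(\zeta)=1$ for all $i$, that is, $\zeta=1$.

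## 3. The embedding

We use a standard consequence of Zariski's main theorem and Nakayama's lemma. For a proper morphism of finite type $k$-schemes, the closed points whose fibre is empty or a single reduced point are the closed points of an open set. Over this open set the morphism is a closed immersion.

**Lemma 3.1.** *If $b\in\Omega_x$, $x\in P_I^-$ and $I\ne\emptyset$, then $z_I\cdot b$ and $z_I\cdot xb$ are defined and distinct.*

*Proof.* Some Borel subgroup of $P_I^-$ contains $x$, and both $b$ and $xb$ lie in $\Omega_x$. So both points are defined.

Write $b=u\gamma B$ as in (1), and put $B_I=B\cap L_I$. If the two points coincide, the image of $x$ in $L_I$ lies in $\gamma B_I\gamma^{-1}$. Then $x$ lies in the Borel subgroup $B'=U_I^-\gamma B_I\gamma^{-1}$. Both $B'$ and $b$ contain $u\gamma B_I\gamma^{-1}u^{-1}$, which is not a torus. So they are not opposite, a contradiction. ∎

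**Proposition 3.2.** *Let $b\in\Omega_x$. Then $x$ is regular. For every $y\in G$ we have $Y(y,x)\subset X_b$, and $m\mapsto m\cdot b$ is a closed immersion $Y(y,x)\to\mathcal B$.*

*Proof.* The complete scheme $\mathcal B^x$ lies in the affine cell of Borel subgroups opposite to $b$. So it is finite, and $x$ is regular. If $m\in Y(y,x)$, then $x\in Q(m)$ by (3), so $x$ lies in a Borel subgroup of $Q(m)$. Lemma 2.2 gives $m\in X_b$.

*Step 1: reduction to special fibres.* Consider the proper morphism
$$\{(y,m)\in G\times X:m\in Y(y,x)\}\to G\times\mathcal B,\qquad (y,m)\mapsto(y,m\cdot b).$$
It is equivariant for $G$ acting by conjugation on $y$ and by left translation on the second factors. Let $E\subset G\times\mathcal B$ be the closed $G$-stable set over which it fails to be a closed immersion.

Suppose $E\neq\emptyset$. Its image in $G$ is closed and stable under conjugation, so it contains some $t\in T$. The fibre of $E$ over $t$ is complete and $T$-stable, so it contains a $T$-fixed point. After conjugating by $N_G(T)$, we find a point $(t,B)\in E$ with $t\in T$.

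It therefore suffices to show, for $t\in T$, that
$$\Phi=\{m\in Y(t,x):m\cdot b=B\}$$
is empty or a reduced point. On the scheme $\Phi$ we have $mx=tm$, and hence
$$m\cdot b=B,\qquad m\cdot xb=B.\tag{4}$$

*Step 2: $\Phi$ is a subscheme of $z_\emptyset G\cong G/B^-$.* Let $m_0=gz_Ih^{-1}$ be a closed point of $\Phi$. The substitution $(x,b,m)\mapsto(h^{-1}xh,h^{-1}b,mh)$ preserves the hypotheses and the subvariety $z_\emptyset G$. So we may assume $h=1$.

Lemma 3.1 and (4) force $I=\emptyset$. Then $gB=m_0\cdot b=B$, so $m_0=z_\emptyset$. Also $x\in B^-$ and $b\in U^-B/B$. After a further substitution with $h\in U^-$, we may assume $b=B$.

Write $xB=u_xB$ with $u_x\in U^-$. Let $p_i:U^-\to\mathbb G_a$ be the coordinate of the root $-\alpha_i$. Lemma 3.1 for $I=\{i\}$, together with (1), gives
$$p_i(u_x)\ne0\quad\text{for every }i.$$

Use the coordinates $m=u^-z(a)u$ near $z_\emptyset$. Since $m\cdot B=u^-B$, the first equation of (4) gives $u^-=1$ on $\Phi$. For $u$ near $1$, write $uu_xB=\nu(u)B$, where $\nu$ is a morphism to $U^-$ with $\nu(1)=u_x$. The point $z(a)\cdot\nu(u)B$ lies in the big cell $U^-B/B$, and its $p_i$-coordinate is $a_i\,p_i(\nu(u))$. This is clear for $a\in T_{\rm ad}$, and the formula for conjugation on $U^-$ extends polynomially to $\mathbb A^l$.

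The second equation of (4) thus gives $a_i\,p_i(\nu(u))=0$ in $\mathcal O_{\Phi,m_0}$. The second factor is a unit, so $a_i=0$ for all $i$. Hence $\Phi\subset z_\emptyset U$ near $m_0$, as schemes.

*Step 3.* On $z_\emptyset G$ write $m=z_\emptyset h^{-1}$, with $hB^-\in G/B^-$. The first equation of (2) says that $h^{-1}xh\in B^-$. The others then say that $\omega_i(h^{-1}xh)=\omega_i(t)$ for all $i$. So $\Phi$ is a closed subscheme of the fibre over $t$ of $(G/B^-)^x\to T$. By Lemma 2.1 this fibre is empty or a reduced point. ∎

## 4. Lusztig varieties and the closure of the centralizer

Let $O_w=G\cdot(B,wB)\subset\mathcal B\times\mathcal B$. The map
$$q:G\times\mathcal B\to\mathcal B\times\mathcal B,\qquad q(y,b)=(b,yb)$$
is a locally trivial fibration with fibre $B$. So $\Lambda_w=q^{-1}(\overline{O_w})$ is integral of dimension $\dim G+\ell(w)$. The fibre of $\Lambda_c\to G$ over $y$ is $\Lambda_c(y)$. The Schubert variety of $c$ is isomorphic to its Bott–Samelson resolution, so $\Lambda_c$ is smooth.

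The next lemma is analogous to a lemma of Lusztig [L] on Coxeter Deligne–Lusztig varieties.

**Lemma 4.1.** *If $(b,xb)\in O_c$, then $b\in\Omega_x$.*

*Proof.* Choose $b=b^{(0)},\dots,b^{(l)}=xb$ with $(b^{(j-1)},b^{(j)})\in O_{s_j}$. Let $B'$ be a Borel subgroup containing $x$, and let $\delta_j\in W$ be the relative position of $(B',b^{(j)})$. Then $\delta_l=\delta_0$. Moreover $\delta_j\in\{\delta_{j-1},\delta_{j-1}s_j\}$, and the second value is forced if $\delta_{j-1}s_j>\delta_{j-1}$.

A nonempty product of distinct simple reflections is not the identity. So all $\delta_j$ are equal, and $\delta_0s_j<\delta_0$ for every $j$. Thus $\delta_0$ is the longest element. ∎

**Proposition 4.2.** *Let $\mathcal Y=\{(y,m)\in G\times X:m\in Y(y,\sigma(y))\}$. Then $(y,m)\mapsto(y,m\cdot B)$ is an isomorphism $\mathcal Y\to\Lambda_c$. It identifies the locus $m\in G_{\rm ad}$ with $q^{-1}(O_c)$.*

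*Proof.* By Lemma 4.1 and Proposition 3.2, the formula defines a proper morphism $\mathcal Y\to G\times\mathcal B$ whose closed fibres are empty or reduced points. So it is a closed immersion.

The map $(m,x)\mapsto(m\cdot B,m\cdot xB)$ is defined on an open subset of the integral scheme $X\times\Sigma$. It sends $G_{\rm ad}\times\Sigma$ into $O_c$, so it factors through $\overline{O_c}$. On $\mathcal Y$ we have $y(m\cdot B)=m\cdot\sigma(y)B$. Hence $\mathcal Y$ embeds as a closed subscheme of $\Lambda_c$.

The map $(g,x)\mapsto(gxg^{-1},g)$ injects $G_{\rm ad}\times\Sigma$ into $\mathcal Y$. So $\dim\mathcal Y\ge\dim\Lambda_c$. As $\Lambda_c$ is integral, the closed immersion is an isomorphism.

If $m\in G_{\rm ad}$, the pair $(m\cdot B,m\cdot\sigma(y)B)$ lies in $O_c$. Otherwise both Borel subgroups lie in the proper parabolic subgroup $P(m)$, so their relative position is not $c$. ∎

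**Proposition 4.3.** *Let $x$ be regular.*

1. *As a set, $Y_x\setminus H_x$ is a finite union of pieces $gH_{x'}z_Ih^{-1}$, with $I\subsetneq S$ and $x'$ regular in $G_I$.*
2. *The scheme $Y_x$ is a local complete intersection of pure dimension $l$, and $Y_x=\overline{H_x}$.*
3. *The map $\Lambda_c\to G$ is flat over $G^{\rm reg}$.*

*Proof.* Only finitely many parabolic subgroups contain $x$. So only finitely many pairs $(P(m),Q(m))$ occur for $m\in Y_x$. Fix one, attained at $m=gz_Ih^{-1}$, and let $\bar x\in L_I$ be the common image in (3).

The points of $X$ with this pair are the $g\gamma z_Ih^{-1}$ with $\gamma\in G_I$. By (3), such a point lies in $Y_x$ exactly when $\gamma$ commutes with $\bar x$. Write $\bar x=\zeta x'$ with $\zeta$ central in $L_I$ and $x'\in G_I$. Distinct Borel subgroups of $G_I$ containing $x'$ give distinct Borel subgroups of $P(m)$ containing $x$. So $x'$ is regular. This proves (1), and shows that the piece has dimension $|I|<l$.

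Since $x$ is conjugate to $\sigma(x)$, Proposition 4.2 gives $\Lambda_c(x)\cong Y_x$, which has dimension $l$. So over $G^{\rm reg}$, the morphism of smooth varieties $\Lambda_c\to G$ has fibres of dimension $\dim\Lambda_c-\dim G$. It is therefore flat there, and its fibres are local complete intersections of pure dimension $l$.

In particular $Y_x$ has no embedded points. Its open subscheme $H_x$ has complement of dimension less than $l$, so it is schematically dense. ∎

Propositions 4.2 and 4.3 prove **Theorem B**. Propositions 3.2 and 4.3, together with Lemma 2.2, prove **(a)⇒(b) in Theorem A**.

## 5. Necessity of the hypotheses

**Lemma 5.1.** *Let $K\subset G_{\rm ad}$ be a reduced closed subgroup. Suppose its orbit map at $b$ extends to $\phi:\overline K\to\mathcal B$. Then $\overline K\setminus X_b$ is the zero set of a section of $\mathcal N=\mathcal M_\rho\otimes\phi^*\mathcal L_\rho^{-1}$.*

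*Proof.* Evaluation on $v_\rho(b)$ is a map $\mathcal M_\rho^{-1}\to V_\rho\otimes\mathcal O_{\overline K}$ that vanishes exactly off $X_b$. Over $K$ it lands in the subbundle $\phi^*\mathcal L_\rho^{-1}$. By density it does so everywhere. ∎

**Lemma 5.2.** *Let $x$ be regular. Every irreducible curve in $Y_x$ is numerically equivalent on $Y_x$ to a sum of irreducible curves of $\mathcal M_\rho$-degree one.*

*Proof.* We use induction on $l$. If $l=1$, then $X=\mathbb P(\operatorname{End}k^2)$, $\mathcal M_\rho=\mathcal O(1)$, and $Y_x$ is the line $\mathbb P(k+kx)$.

Let $l\ge2$ and $K=(H_x)^\circ_{\rm red}$. This group fixes each of the finitely many Borel subgroups containing $x$, so it is solvable. Following Hirschowitz [H], apply Borel's fixed point theorem to the closure of the $K$-orbit of the curve in the Hilbert scheme of $Y_x$. It shows that the curve is numerically equivalent to a sum of $K$-stable irreducible curves.

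These curves miss $G_{\rm ad}$, where all $K$-orbits have dimension $l\ge2$. By Proposition 4.3, each lies in a subvariety $g(Y_{x'})_{\rm red}h^{-1}\subset Y_x$, with $x'$ regular in a group $G_I$ of smaller rank. Now apply (X3) and the induction hypothesis. ∎

**Proof of (c)⇒(a).** Apply Lemma 5.1 to $(H_x)_{\rm red}$. Since $\phi$ is finite, $\phi^*\mathcal L_\rho$ has degree at least one on every curve. So $\mathcal N$ has degree at most zero on the curves of $\mathcal M_\rho$-degree one. By Lemma 5.2 it has degree at most zero on every curve in $Y_x$.

If the section of Lemma 5.1 vanished at some point, we could choose an irreducible curve through that point meeting the dense open set $H_x$. On this curve $\mathcal N$ would have positive degree. Hence $Y_x\subset X_b$.

Now let $hB^-h^{-1}$ be any Borel subgroup containing $x$, say $h^{-1}xh\in tU^-$. Then $\chi(t)=\chi(x)$, so Lemma 2.1 gives $g$ with $g^{-1}xg\in tU$. By (3), $m=gz_\emptyset h^{-1}$ lies in $Y_x\subset X_b$. By Lemma 2.2, $b$ is opposite to $Q(m)=hB^-h^{-1}$. ∎

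The obstruction in the non-regular case applies to arbitrary subgroups.

**Proposition 5.3.** *Let $K\subset G_{\rm ad}$ be a connected reduced closed subgroup. If $\overline K\subset X_b$ for some $b$, then $\dim K\le l$.*

*Proof.* Consider the image of $\overline K\cap D_i$ in $G/P^-_{S\setminus\{i\}}$ under the fibration (X3). It is complete. By Lemma 2.2 it lies in the open Schubert cell determined by $b$, which is affine. So it is finite.

Thus only finitely many maximal parabolic subgroups contain some $Q(m)$ with $m\in\overline K$. Inversion preserves $\overline K$, so the same holds for the groups $P(m)$.

For $m\in D_i$, the operator $r_{\omega_i}(m)$ has rank one. Its image is determined by the conjugate of $P^i$ containing $P(m)$. So as $m$ ranges over $\overline K\cap D_i$, only finitely many lines occur as images.

The condition $\overline K\subset X_b$ is open in $b$. We may therefore assume, for every $i$, that $v_{\omega_i}(b)$ lies on none of these lines. Choose $\eta_i\in V_{\omega_i}^*$ that vanishes on $v_{\omega_i}(b)$ but on none of the lines. By Lemma 2.2, the section $\eta_i(r_{\omega_i}(m)v_{\omega_i}(b))$ of $\mathcal M_{\omega_i}$ has no zero on $\overline K\cap D_i$.

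The common zero set of these $l$ sections in $\overline K$ is complete and lies in the affine variety $G_{\rm ad}$. So it is finite. It contains the identity, and Krull's height theorem gives $\dim K\le l$. ∎

**End of the proof of Theorem A.** Put $K=(H_x)^\circ_{\rm red}$. Assume (b). Then $\mathcal N$ is trivial on the projective variety $\overline K$, so the section of Lemma 5.1 is a nonzero constant. Proposition 5.3 shows that $x$ is regular. This gives (c).

If $x$ is regular, $\Omega_x$ is a finite intersection of dense open sets. If $x$ is not regular, $\Omega_x$ is empty by Proposition 3.2.

In the latter case, choose a point on each irreducible component of $\overline K\setminus K$. For $b$ in a dense open set, all these points lie in $X_b$. Then $\overline K\setminus X_b$ has codimension at least two in $\overline K$. If the orbit map extended, Lemma 5.1 would force this set to be empty. Since $\dim K>l$, that contradicts Proposition 5.3. ∎

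## 6. Coordinate rings and partial flag varieties

We first work on the total space $\Lambda_c$. Over the regular semisimple locus, $\Lambda_c\to G$ is flat with integral fibres isomorphic to $\overline{T_{\rm ad}}$, by Proposition 4.3. Since $G$ is normal, Stein factorization gives
$$H^0(\Lambda_c,\mathcal O)=k[G],\qquad \Lambda_c(y)\text{ is connected for every }y\in G.\tag{5}$$

The next lemma is what allows singular weights.

**Lemma 6.1.** *Suppose the Dynkin diagram is connected and $\emptyset\ne J\subset S$. The projection $\pi_J:\Lambda_c\to G\times G/P_{S\setminus J}$ is birational onto its image, and its nonempty fibres are connected.*

*Proof.* Write $b_i$ for the image of $b\in\mathcal B$ in $G/P^i$. Then $\pi_J(y,b)$ records $y$ and the $b_i$ with $i\in J$.

Let $i,j$ be adjacent nodes. The weight $\omega_i+s_i\omega_i=2\omega_i-\alpha_i$ is dominant, and its $\omega_j$-coefficient is positive. So every root common to $P^i$ and $s_iP^is_i^{-1}$ is a root of $P^j$. The intersection of these two parabolic subgroups is smooth and is generated by $T$ and the common root subgroups. So it lies in $P^j$. We obtain an equivariant morphism
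$$f_{ij}:G\cdot(P^i,s_iP^i)\to G/P^j,\qquad (P^i,s_iP^i)\mapsto P^j.$$

Let $(y,b)\in\Lambda_c$ with $yb_i\ne b_i$. Then $(b,yb)=g(B,wB)$ for a subword $w=w's_iw''$ of $c$. Here $w'$ involves only indices less than $i$, and $w''$ only indices greater than $i$. Hence $(b_i,yb_i)=gw'(P^i,s_iP^i)$, and
$$f_{ij}(b_i,yb_i)=gw'P^j=\begin{cases}b_j&\text{if }j>i,\\ yb_j&\text{if }j<i.\end{cases}\tag{6}$$
On $q^{-1}(O_c)$ we have $yb_i\neq b_i$ for all $i$. By (6) and connectedness of the diagram, every $b_j$ is a rational function of $y$ and any one $b_i$. This proves birationality.

For connectedness we use descending induction on $J$. The case $J=S$ is trivial. Consider a nonempty fibre, over $(y,(b_i)_{i\in J})$. Put $I=S\setminus J$ and $J'=\{i\in J:yb_i\ne b_i\}$.

Suppose some $j\in I$ is adjacent to a node of $J'$. By (6), $b_j$ is constant on the fibre. So the fibre is, as a set, a fibre of $\pi_{J\cup\{j\}}$, and induction applies.

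Otherwise no edge joins $I$ to $J'$. The $b_i$ with $i\in J\setminus J'$ determine a parabolic subgroup of type $I\cup J'$ containing $y$. Its variety of Borel subgroups is the product $\mathcal B_I\times\mathcal B_{J'}$ of the flag varieties of $G_I$ and $G_{J'}$. The element $y$ acts on it through a pair $(y_I,y_{J'})\in G_I\times G_{J'}$, and relative positions are computed factor by factor. Prescribing the $b_i$ for $i\in J'$ fixes the second coordinate. So the fibre is, as a set, $\Lambda_{c_I}(y_I)\times\{\mathrm{pt}\}$, where $c_I$ is the subword of $c$ indexed by $I$. It is connected by (5) for $G_I$. ∎

In characteristic $p>0$ we use these facts about Frobenius splitting [BK, 1.1.8, 1.2.1, 1.2.5, 1.2.8].

* Unions, intersections and irreducible components of compatibly split subschemes are compatibly split.
* A splitting descends along a morphism $f$ with $f_*\mathcal O=\mathcal O$, compatibly with the images of compatibly split subschemes.
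* A split variety is weakly normal: every finite, birational, bijective morphism from a variety onto it is an isomorphism.
* On a split scheme that is proper over an affine scheme, an ample line bundle has no higher cohomology. Restriction of its sections to a compatibly split subscheme is surjective.

Splittings of the following kind were constructed by He and Thomsen [HT]. We give a direct proof of the case we need.

**Lemma 6.2.** *If $p>0$, then $G\times\mathcal B$ is split compatibly with all $\Lambda_w$.*

*Proof.* On a smooth variety, maps $F_*\mathcal O\to\mathcal O$ correspond to sections of $\omega^{1-p}$. Let $C:F_*\mathcal O_G\to\mathcal O_G$ be the generator given by an invariant volume form. For $\tau\in H^0(\mathcal B,\omega_{\mathcal B}^{1-p})$ put $\varepsilon(\tau)=\tau(1)^p\in k$. This is linear in $\tau$.

Let $\mathrm{St}=H^0(\mathcal B,\mathcal L_{(p-1)\rho})$ be the Steinberg module. The composite of multiplication with $\varepsilon$,
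$$\mathrm{St}\otimes\mathrm{St}\to H^0(\mathcal B,\omega_{\mathcal B}^{1-p})\to k,$$
is a nondegenerate invariant pairing, by a theorem of Lauritzen and Thomsen [BK, §2.3].

Let $\theta_0$ be the invariant section of $\mathcal L_\rho\boxtimes\mathcal L_\rho$ whose divisor is the reduced complement of the open orbit in $\mathcal B\times\mathcal B$. Up to a scalar, $\theta_0^{p-1}=\sum e_j\otimes e^j$ for dual bases of $\mathrm{St}$. Then $\theta=q^*\theta_0$ is a section of $\mathcal O_G\boxtimes\mathcal L_{2\rho}=\omega_{G\times\mathcal B}^{-1}$. On $\{y\}\times\mathcal B$ we have $\theta^{p-1}=\sum e_j\cdot y^{-1}e^j$. So for $f\in k[G]$, the map attached to $f\theta^{p-1}$ sends $1$ to $C(f\kappa)$, where
$$\kappa(y)=\operatorname{tr}(y^{-1}\mid\mathrm{St}).$$

The elements $C(f\kappa)$ form an ideal of $k[G]$. Suppose it lies in a maximal ideal $\mathfrak m_y$. Since $F_*\mathcal O_G$ is locally free and $C$ generates its dual, we get $\kappa\in\mathfrak m_y^{[p]}$. This means that $\kappa$ vanishes on $yG_{(1)}$, where $G_{(1)}$ is the Frobenius kernel. But $\mathrm{St}$ is a simple $G_{(1)}$-module [J, II.3.18], so its matrix coefficients are linearly independent on $G_{(1)}$. This is a contradiction.

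Hence some $f\theta^{p-1}$ is a splitting. Being divisible by $\theta^{p-1}$, it is compatible with the divisor of $\theta$, and so with every $\Lambda_w$ of codimension one. Any $w$ of colength at least two is covered in the Bruhat order by two distinct elements $w_1,w_2$. Then $\Lambda_w$ is a component of $\Lambda_{w_1}\cap\Lambda_{w_2}$. Descending induction on length finishes the proof. ∎

**Proposition 6.3.** *In every characteristic, the following hold for dominant $\lambda$.*

1. *$H^j(\Lambda_c,\mathcal L_\lambda)=0$ for $j>0$.*
2. *The map $k[G]\otimes V_\lambda^*\to H^0(\Lambda_c,\mathcal L_\lambda)$ is surjective.*
3. *If $\lambda$ is regular, then $H^j(\Lambda_c,\omega_{\Lambda_c}\otimes\mathcal L_\lambda)=0$ for $j>0$.*

*Proof.* First let $p>0$.

(1) We use an ample divisor supported on the boundary, as in [BHL]. The reduced divisor $\partial=\bigcup_{w<c}\Lambda_w$ is compatibly split in $\Lambda_c$. So the $r$-th iterate of the splitting maps $F^r_*\mathcal O(-\partial)$ to $\mathcal O(-\partial)$. Twisting by $\mathcal O(\partial)$ shows that $\mathcal O\to F^r_*\mathcal O((p^r-1)\partial)$ splits.

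Write $2\rho=\sum n_i\alpha_i$, and let $A$ be the pullback of $\sum n_iD_i$ under $\Lambda_c\cong\mathcal Y\to X$. By Proposition 4.2, Lemma 2.2 and (X4), $A$ is effective, is supported on $\partial$, and has class $\mathcal L_{2\rho}$. For large $r$ we have $A\le(p^r-1)\partial$, so $\mathcal O\to F^r_*\mathcal O(A)$ splits. Thus $H^j(\Lambda_c,\mathcal L_\lambda)$ injects into $H^j(\Lambda_c,\mathcal L_{p^r\lambda+2\rho})$. The latter vanishes for $j>0$, because the bundle is ample.

(2) By the Künneth formula we may assume the Dynkin diagram is connected. By (5) we may assume $\lambda\ne0$. Let $J=\{i:\langle\lambda,\alpha_i^\vee\rangle>0\}$ and $\Lambda'=\pi_J(\Lambda_c)$.

Then $\Lambda'$ is compatibly split in $G\times G/P_{S\setminus J}$, and in particular it is weakly normal. By Lemma 6.1, the finite part of the Stein factorization of $\Lambda_c\to\Lambda'$ is birational and bijective. So it is an isomorphism. The bundle $\mathcal L_\lambda$ descends to an ample bundle on $G\times G/P_{S\setminus J}$. Hence $k[G]\otimes V_\lambda^*$ surjects onto $H^0(\Lambda',\mathcal L_\lambda)=H^0(\Lambda_c,\mathcal L_\lambda)$.

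(3) Dualizing the splitting makes $\omega$ a direct summand of $F^r_*\omega$. So $H^j(\omega\otimes\mathcal L_\lambda)$ is a summand of $H^j(\omega\otimes\mathcal L_{p^r\lambda})$. This is zero for $j>0$ and large $r$, by Serre vanishing.

For characteristic zero, fix $\lambda$ and spread everything out over $\mathbb Z[1/N]$. The cohomology groups, and the cokernel in (2), are finitely generated modules over the coordinate ring of $G$. By generic freeness they become free over $\mathbb Z[1/N]$ after enlarging $N$. Their formation then commutes with base change to any field. Those that vanish in positive characteristic therefore vanish in characteristic zero. ∎

**Proof of Theorem C.** Suppose first that $(b,xb)\in O_c$. Such $b$ exist, because $x$ is conjugate into $\Sigma$. Conjugating the pair $(x,b)$, we may assume $x\in\Sigma$. By Proposition 4.2, $b=gB$ with $g\in Z_G(x)$. Conjugating again, we may assume $b=B$. Then $m\mapsto m\cdot b$ identifies $(\overline{H_x},\mathcal M_\lambda)$ with $(\Lambda_c(x),\mathcal L_\lambda)$.

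The map $\Lambda_c\to G$ is projective, and it is flat over $G^{\rm reg}$. By Proposition 6.3(1), the higher direct images of $\mathcal L_\lambda$ vanish. So its direct image is locally free on $G^{\rm reg}$, and all its direct images commute with base change there. This gives $H^j(\overline{H_x},\mathcal M_\lambda)=0$ for $j>0$. With Proposition 6.3(2), it also gives surjectivity of
$$V_\lambda^*\to H^0(\overline{H_x},\mathcal M_\lambda)\tag{7}$$
for this $b$.

In particular, matrix coefficients of $V_\lambda$ span $H^0(\overline{H_x},\mathcal M_\lambda)$. The dimension of this space is constant on $G^{\rm reg}$. For regular $x\in T$, pullback to $T$ identifies it with the span in $k[T]$ of the weights of $V_\lambda$. This proves the dimension formula.

Multiplication $V_\lambda^*\otimes V_\mu^*\to V_{\lambda+\mu}^*$ is surjective, by the theorem of Ramanan and Ramanathan [BK, §3.1]. By (7), so is
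$$H^0(\overline{H_x},\mathcal M_\lambda)\otimes H^0(\overline{H_x},\mathcal M_\mu)\to H^0(\overline{H_x},\mathcal M_{\lambda+\mu}).\tag{8}$$

Let $\Omega_x^\circ$ be the set of $b\in\Omega_x$ for which (7) is surjective for $\lambda=\omega_1,\dots,\omega_l$. It is open, because (7) depends linearly on $v_\lambda(b)$. It contains the points just considered. By (8), for $b\in\Omega^\circ_x$ the map (7) is surjective for every dominant $\lambda$. This proves part 1.

For such $b$, the maps from $\overline{H_x}$ to $\mathbb P(\operatorname{End}V_\lambda)$ and to $\mathbb P(V_\lambda)$ are both given by the complete linear system of $\mathcal M_\lambda$. So evaluation on $v_\lambda(b)$ identifies the linear spans of their images, and hence the images themselves. The common homogeneous coordinate ring is the subalgebra of $R_\lambda$ generated in degree one. By (8) this is $R_\lambda$. This proves part 2.

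Finally, let $\lambda$ be regular. The bundle $\omega_{\Lambda_c}$ restricts to the dualizing sheaf of the Cohen–Macaulay fibre $\Lambda_c(x)$. Proposition 6.3(3), base change and Serre duality give $H^j(\overline{H_x},\mathcal M_{n\lambda})=0$ for $n<0$ and $j<l$. Together with part 1, this shows that the local cohomology of $R_\lambda$ at its irrelevant ideal vanishes in degrees at most $l$. Since $\dim R_\lambda=l+1$, part 3 follows. ∎

## 7. The Lie algebra case and two examples

Let $k=\mathbb C$.

**Recovering the theorem of [B1].** Let $\xi=\xi_s+\xi_n\in\operatorname{Lie}G$, and put $x=\exp(\epsilon\xi)$ for small $\epsilon\ne0$. The connected groups $Z_G(\xi_s)$ and $Z_G(x_s)$ have the same roots, so they coincide. A Borel subgroup contains $x_s$ if and only if it contains a maximal torus of this group, and this holds if and only if its Lie algebra contains $\xi_s$. The exponential is an equivariant bijection from nilpotent to unipotent elements, compatible with Borel subgroups. Hence $H_x=G_{\rm ad}^\xi$, and $x$ and $\xi$ fix the same points of $\mathcal B$.

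Theorems A and C therefore apply to $G_{\rm ad}^\xi$. In particular, for regular $\xi$, *the orbit map at $b$ extends to an isomorphism of closures if and only if $b$ is opposite to every Borel subalgebra containing $\xi$.* For regular $\lambda$, Theorem C gives the ring isomorphism of [B1, Theorem 5.2] for general $b$. Theorems A and B also show that, in every type, the Peterson variety is isomorphic to $\Lambda_c(u)$ for a regular unipotent element $u$.

For the examples take $G=\mathrm{Sp}_4$, with the form pairing $e_1$ with $e_4$ and $e_2$ with $e_3$. Put $s=\operatorname{diag}(1,-1,-1,1)$.

**Group elements give more centralizers.** Let $x=su$, with $u$ regular unipotent in $Z_G(s)=\mathrm{SL}_2\times\mathrm{SL}_2$. Then $x$ is regular and $H_x\cong\mathbb Z/2\times\mathbb G_a^2$. So $\overline{H_x}$ has two irreducible components, whereas the closures in [B1] are irreducible.

**The set $\Omega_x^\circ$ cannot be replaced by $\Omega_x$ in Theorem C.** Let $x\in T$ be regular, and let $b$ be the isotropic flag
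$$\langle e_1+e_2+e_3+e_4\rangle\subset\langle e_1+e_4,\ e_2+e_3\rangle.$$
All its extremal Plücker coordinates are nonzero, so $b\in\Omega_x$ and Theorem A applies. However, $s$ fixes the Lagrangian plane and is not a scalar on the five-dimensional representation. So Theorem C(2) fails for this $b$ and this representation.
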